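\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=22mm]{geometry}

\newcommand{\F}{{\mathbb{F}}}
\newcommand{\bL}{{\mathcal{L}}}
\newcommand{\s}{{\bf s}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title[Nonlinear complexity of Hermitian sequences]{An elementary proof of the nonlinear complexity bounds for Hermitian sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the lower bounds of Niederreiter and Xing on the nonlinear complexity of sequences obtained from Hermitian function fields. The proof replaces the theory of divisors by one polynomial identity and a comparison of degrees.
\end{abstract}

\maketitle

\section{Introduction} \label{sein}

A sequence over a finite field is a poor source of pseudorandomness if a short feedback shift register reproduces it. The length of the shortest such register is the \emph{linear complexity} if the feedback must be linear (see the survey~\cite{MW}), and Jansen's \emph{maximum-order complexity} if the feedback is unrestricted~\cite{Ja}. Between these extremes lie the \emph{$k$th-order nonlinear complexities}, for which the degree of the feedback polynomial is bounded.

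Niederreiter and Xing~\cite{NX} constructed sequences over $\F_q$ of length about $q^{3/2}$ from the Hermitian function field. Their main result \cite[Theorem~3]{NX} and its companion \cite[Theorem~4]{NX} bound the nonlinear complexities of these sequences from below. Geil, \"Ozbudak, and Ruano~\cite{GOR} obtained improved bounds by evaluating a different function, and other function fields were used in~\cite{LXY}, \cite{CQT}, and the recent paper~\cite{LZF}. All this work rests on the theory of algebraic function fields. In~\cite{NX}, a recursion for the sequence is turned into a function $w$ with many zeros, a pole shows that $w \ne 0$, and the zero divisor of $w$ is compared with its pole divisor.

We keep the function $w$, its zeros, and the idea of looking at that pole, all of which are due to Niederreiter and Xing. Our contribution is that the rest can be done as for polynomials in one variable, by clearing denominators and splitting off a linear factor for each zero. The linear factors are the tangents of the Hermitian curve, and they divide a fixed power of $w$. The Riemann--Roch theorem, the action of automorphisms on valuations, the estimate of the pole divisor, and the theorem on the degree of principal divisors are then no longer needed.

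Section~\ref{sede} fixes the terminology. In Section~\ref{seta} we show how tangents count zeros. In Section~\ref{sehs} we write down the sequences explicitly and prove both theorems of~\cite{NX} at once. Places occur only in Remark~\ref{resame}, which checks that our sequences are exactly those of~\cite{NX}.

\section{Definitions} \label{sede}

Throughout, $\ell$ is a prime power, $q=\ell^2$, and $\F_q$ is the field of order $q$. The following notions are taken from \cite[Section~2]{NX}.

\begin{definition} \label{deco}
A polynomial $f \in \F_q[x_1,\ldots,x_m]$ \emph{generates} the sequence $\s=(s_i)_{i=1}^n$ over $\F_q$ if
$$
s_{i+m}=f(s_i,\ldots,s_{i+m-1}) \qquad \mbox{for } 1 \le i \le n-m.
$$
For $m=0$ we admit only $f=0$, which generates the zero sequence. For an integer $k \ge 1$, the \emph{$k$th-order nonlinear complexity} $N^{(k)}(\s)$ is the least $m \ge 0$ such that $\s$ is generated by a polynomial in $m$ variables with degree at most $k$ in each of them. If the total degree is required to be at most $k$, the least such $m$ is denoted by $L^{(k)}(\s)$.
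\end{definition}

\section{Counting zeros with tangents} \label{seta}

Let $R=\F_q[x,y]$ with the single relation $y^{\ell}+y=x^{\ell+1}$. The monomials $x^iy^j$ with $i \ge 0$ and $0 \le j<\ell$ form a basis of $R$, and their weights $\ell i+(\ell+1)j$ are distinct. For nonzero $G \in R$, let $\deg G \ge 0$ be the largest weight occurring in $G$, and put $\deg 0=-\infty$. Replacing $y^{\ell}$ by $x^{\ell+1}-y$ preserves the largest weight, so degrees add under multiplication. Hence $R$ is an integral domain, and $\deg$ extends to its field of fractions $H$, the Hermitian function field, with $\deg(u+v) \le \max\{\deg u,\deg v\}$.

Let $C$ be the set of points $(\alpha,\beta) \in \F_q^2$ with $\beta^{\ell}+\beta=\alpha^{\ell+1}$. An element $u \in H$ is \emph{defined} at $P \in C$ if $u=G/D$ with $G,D \in R$ and $D(P) \ne 0$, and then $u(P)=G(P)/D(P)$. The \emph{tangent} at $P=(\alpha,\beta) \in C$ is
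$$
T_P=y-\alpha^{\ell}x+\beta^{\ell} \in R.
$$
It has degree $\ell+1$ and vanishes at $P$. Since $T_P^{\ell}=y^{\ell}-\alpha x^{\ell}+\beta$, we have
\begin{equation} \label{eqid}
T_P^{\ell}+T_P=x^{\ell+1}-\alpha x^{\ell}-\alpha^{\ell}x+\alpha^{\ell+1}=(x-\alpha)^{\ell+1}.
\end{equation}
In particular, a zero of $T_P$ in $C$ has first coordinate $\alpha$, and so it is equal to $P$.

\begin{lemma} \label{lefa}
Let $w \in H$ be defined and equal to $0$ at every point of a set $Z \subseteq C$. If $A \in R$ is such that $V=Aw^{\ell+1}$ is a nonzero element of $R$, then $\deg V \ge (\ell+1)|Z|$.
\end{lemma}

\begin{proof}
Fix $P=(\alpha,\beta) \in Z$ and compute modulo $T_P$. Then $y$ is a polynomial in $x$, so every $G \in R$ is the constant $G(P)$ plus a multiple of $x-\alpha$. Moreover $(x-\alpha)^{\ell+1} \equiv 0$ by~\eqref{eqid}. Thus $G^{\ell+1} \equiv 0$ if $G(P)=0$, and $G$ is invertible if $G(P) \ne 0$. Write $w=G/D$ with $G(P)=0 \ne D(P)$. Then $D^{\ell+1}V=AG^{\ell+1} \equiv 0$, and so $T_P$ divides $V$.

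Every other tangent is nonzero at $P$, hence invertible modulo $T_P$. Therefore the whole product $\prod_{P \in Z}T_P$ divides $V$ in $R$, and it remains to compare degrees.
\end{proof}

That the tangent at a rational point meets the Hermitian curve nowhere else is classical (see \cite[Lemma~10]{BR}), and these tangents are used for another purpose in~\cite{BFGM}. The weighted degree is the standard tool for treating algebraic-geometry codes by elementary means. For $w \in R$ and $A=1$, Lemma~\ref{lefa} is the familiar bound $|Z| \le \deg w$, which is obtained in~\cite{HLP} by a dimension count. The advantage of the proof by tangents is that it allows denominators.

\section{Complexity bounds for Hermitian sequences} \label{sehs}

Choose a primitive element $e$ of $\F_q$. Since $e^{\ell+1} \in \F_{\ell}$, the map $\phi(\alpha,\beta)=(e\alpha,e^{\ell+1}\beta)$ permutes $C$. For $u \in H$ we put $u \circ \phi=u(ex,e^{\ell+1}y)$. This substitution only rescales the basis monomials, so it preserves $R$ and the degree.

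Each $\alpha \in \F_q$ is the first coordinate of exactly $\ell$ points of $C$, because $\beta \mapsto \beta^{\ell}+\beta$ is the trace from $\F_q$ onto $\F_{\ell}$. The points with $\alpha \ne 0$ therefore form $\ell$ orbits of $\phi$, each of size $q-1$. Let $Q=(a,b),P_1,\ldots,P_{\ell-1}$ be arbitrary representatives of these orbits, and put
$$
T=T_Q, \qquad \eta=\frac{(x-a)^{\ell}}{T}, \qquad \gamma=\deg \eta=\ell^2-\ell-1.
$$
Let $h$ be any function of the form
\begin{equation} \label{eqh}
h=c\eta+p \qquad \mbox{with } c \in \F_q^*, \ p \in R, \ \deg p \le \gamma.
\end{equation}
Then $\deg h \le \gamma$, and $h$ is defined at all points of $C$ other than $Q$. The sequence $\s=(s_i)_{i=1}^M$ of length $M=(q-1)(\ell-1)$ is given by
\begin{equation} \label{eqs}
s_{(q-1)(j-1)+i+1}=h(\phi^i(P_j)) \qquad \mbox{for } 1 \le j \le \ell-1, \ 0 \le i \le q-2.
\end{equation}

\begin{lemma} \label{leh}
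For $0 \le t \le \ell+1$ we have $Th^t \in R$, and $Th^t$ is nonzero at $Q$ if and only if $t=\ell+1$.
\end{lemma}

\begin{proof}
By~\eqref{eqid} we have $(x-a)\eta=1+T^{\ell-1}$, and so
$$
T\eta^t=(x-a)^{\ell}\eta^{t-1}=(x-a)^{\ell+1-t}(1+T^{\ell-1})^{t-1} \qquad \mbox{for } 1 \le t \le \ell+1.
$$
Together with $T(Q)=0$, this proves the lemma for $\eta$. The binomial theorem extends it to $h=c\eta+p$.
\end{proof}

We can now prove Theorems~3 and~4 of~\cite{NX}.

\begin{theorem} \label{thma}
Let $\s$ be the sequence~\eqref{eqs} and let $k \ge 1$ be an integer. For $1 \le n \le M$, put $\s_n=(s_i)_{i=1}^n$ and $r=\lfloor n/(q-1) \rfloor$. Then
$$
N^{(k)}(\s_n) \ge \frac{(q-1)r-1}{\ell(\ell-1)k+r} \qquad \mbox{and} \qquad
L^{(k)}(\s_n) \ge \frac{(q-1)r-(\ell^2-\ell-1)k-1}{k+r}.
$$
\end{theorem}

\begin{proof}
Both bounds are negative for $r=0$, so let $r \ge 1$. Suppose that $\s_n$ is generated by a polynomial $f$ in $m \ge 0$ variables, of degree at most $k$ in each variable and of total degree at most $d$, where $d \ge 1$. We show that
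\begin{equation} \label{eqkey}
(q-1-m)r \le \gamma d+km+1.
\end{equation}
This is clear for $m \ge q-1$, so let $m \le q-2$. Put $h_i=h \circ \phi^i$ and $T_i=T \circ \phi^i$, and set
$$
F=f(h_0,\ldots,h_{m-1}), \qquad w=h_m-F, \qquad B=(T_0 \cdots T_{m-1})^k.
$$
Then $\deg w \le \gamma d$. Since $f$ generates $\s_n$, the function $w$ vanishes at the $(q-1-m)r$ points $\phi^i(P_j)$ with $1 \le j \le r$ and $0 \le i \le q-2-m$. Consider
$$
V=T_mBw^{\ell+1}=\sum_{t=0}^{\ell+1} \binom{\ell+1}{t} \big(T_mh_m^t\big) \big(B(-F)^{\ell+1-t}\big).
$$
By Lemma~\ref{leh}, each factor $T_i$ clears the denominator of up to $\ell+1$ factors $h_i$. As $F^{\ell+1-t}$ has degree at most $k(\ell+1)$ in each of $h_0,\ldots,h_{m-1}$, both bracketed factors in every term lie in $R$. Thus $V \in R$.

Now evaluate $V$ at $\phi^{-m}(Q)$. By Lemma~\ref{leh}, the factor $T_mh_m^t$ is nonzero there exactly for $t=\ell+1$. Its cofactor $B$ is nonzero there as well, since $T_i$ vanishes only at $\phi^{-i}(Q)$ and $0<m-i<q-1$ for $0 \le i<m$. Thus $V \ne 0$, and Lemma~\ref{lefa} yields
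$$
(\ell+1)(q-1-m)r \le \deg V \le (\ell+1)(1+km+\gamma d),
$$
which is~\eqref{eqkey}.

For $m=L^{(k)}(\s_n)$ we take $d=k$ and obtain the second bound. For $m=N^{(k)}(\s_n)$, the case $m=0$ cannot occur, since~\eqref{eqkey} with $d=1$ would give $q-1 \le q-\ell$. Hence we may take $d=km$, and the first bound follows because $\gamma+1=\ell(\ell-1)$.
\end{proof}

\begin{remark} \label{resame}
We check that Theorem~\ref{thma} covers every choice allowed in~\cite{NX}. We use the standard description of $H$ in \cite[Section~6.4]{St}, in particular Lemma~6.4.4 there:
\begin{itemize}
\item The genus is $g=\ell(\ell-1)/2$, so that $2g-1=\gamma$.
\item The rational places are the points of $C$ and the common pole $P_{\infty}$ of $x$ and $y$. The zeros of $x-a$ are the points of $C$ with first coordinate $a$, and they are simple.
\item The pole order at $P_{\infty}$ is $\deg$, and $\bL(\gamma P_{\infty})=\{p \in R: \deg p \le \gamma\}$.
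\end{itemize}
The automorphism used in~\cite{NX}, formed with the primitive element $e^{-1}$, moves the points of $C$ as our $\phi$ does. So its orbits of size $q-1$ are the ones above. The function evaluated in~\cite{NX} is an arbitrary element of $\bL(\gamma P_{\infty}+Q) \setminus \bL(\gamma P_{\infty})$. The two expressions
$$
\eta=(x-a)^{\ell}/T=(1+T^{\ell-1})/(x-a)
$$
show that the only pole of $\eta$ besides $P_{\infty}$ is a simple pole at $Q$. Subtracting a suitable nonzero multiple of $\eta$ from such an element thus removes its pole at $Q$ and leaves an element of $\bL(\gamma P_{\infty})$. Hence the functions of~\cite{NX} are precisely the functions~\eqref{eqh}.
\end{remark}

\begin{remark} \label{regor}
The proof also applies to $h=(x-a)^2/T$, which has degree $\ell-1$. Here Lemma~\ref{leh} holds with $T^{\ell-1}$ in place of $T$. Indeed, $T^{\ell-1}h^t$ equals $(x-a)^{2t}T^{\ell-1-t}$ for $t \le \ell-1$, and by~\eqref{eqid} it equals $(x-a)^{\ell-1}(1+T^{\ell-1})$ for $t=\ell$ and $(1+T^{\ell-1})^2$ for $t=\ell+1$. With $T_i^{\ell-1}$ in place of $T_i$, inequality~\eqref{eqkey} becomes $(q-1-m)r \le (\ell-1)(d+km+1)$, and we get
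$$
N^{(k)}(\s_n) \ge \frac{(q-1)r-(\ell-1)}{2(\ell-1)k+r}, \qquad
L^{(k)}(\s_n) \ge \frac{(q-1)r-(\ell-1)(k+1)}{(\ell-1)k+r}.
$$
These are the bounds of \cite[Theorems~1 and~2]{GOR}, obtained for this explicit function without Weierstrass semigroups. The method does depend on the identity~\eqref{eqid}, so we make no claim about the other curves in~\cite{LXY}, \cite{CQT}, and~\cite{LZF}.
\end{remark}

\begin{remark} \label{reinv}
The model for our proof is the case of the explicit inversive sequences $s_i=(\lambda u^i-\mu)^{-1}$, $1 \le i \le n$, over an arbitrary finite field, where $\lambda,\mu,u$ are nonzero and $u$ has order $\tau$. There one works with polynomials in one variable $z$ and takes $T_i=\lambda u^iz-\mu$ and $h_i=1/T_i$, and no power of $w$ is needed. For $m<\tau$, the polynomial $T_mBw$ has degree at most $km+1$, is nonzero at the root of $T_m$, and vanishes at $u,\ldots,u^{n-m}$. Hence $\min\{n-m,\tau\} \le km+1$, which is trivially true for $m \ge \tau$ as well. This gives \cite[Theorems~1 and~2]{NX}, and it is just the argument of~\cite{NX} with the denominators cleared. Lemma~\ref{lefa} is what carries it over to the Hermitian curve.
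\end{remark}

\end{document}
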